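\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{dx}}
\newcommand{\irn}{\int_{\mathbb{R}^N}}
\newcommand{\Ra}{\mathcal{R}_1}
\newcommand{\Rb}{\mathcal{R}_2}

\begin{document}
\title[Second order uncertainty principles]{Sharp second order uncertainty principles by a trace correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the second order Heisenberg and hydrogen uncertainty principles of Cazacu, Flynn and Lam in $\rr^N$, with the sharp constants $\frac{(N+2)^2}{4}$ and $\frac{(N+1)^2}{4}$. In both cases we run the classical first order argument on $\nabla u$, after changing one matrix by a multiple of the identity. The Heisenberg inequality then follows from two one-line identities, and it holds for each partial derivative separately. The hydrogen inequality is obtained for all $N\geq4$, the whole range in which it is true, without spherical harmonics or Hardy inequalities.
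\end{abstract}
\maketitle

\section{Introduction}

A quantum particle cannot be concentrated both in position and in momentum. The usual quantitative form of this fact is the Heisenberg Uncertainty Principle (HUP),
\begin{equation}\label{HUP}
\irn|\nabla f|^2\dx\irn|x|^2|f|^2\dx\geq\frac{N^2}{4}\left(\irn|f|^2\dx\right)^2,
\end{equation}
which is an equality for Gaussians (see \cite{FS}). Its counterpart for the Coulomb potential, which bounds the energy of a hydrogen atom from below (see \cite{LS}), is the Hydrogen Uncertainty Principle (HyUP),
\begin{equation}\label{HyUP}
\irn|\nabla f|^2\dx\irn|f|^2\dx\geq\frac{(N-1)^2}{4}\left(\irn\frac{|f|^2}{|x|}\dx\right)^2,\qquad N\geq2.
\end{equation}
Throughout, functions take complex values, and for scalar, vector or matrix fields we write
\[
\langle F,G\rangle:=\operatorname{Re}\irn F\cdot\overline G\dx,\qquad \|F\|^2:=\langle F,F\rangle .
\]
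Inequalities \eqref{HUP} and \eqref{HyUP} come from applying the Cauchy--Schwarz inequality to
\begin{equation}\label{classical}
-\langle\nabla f,xf\rangle=\frac N2\|f\|^2,\qquad
-\Big\langle\nabla f,\frac{x}{|x|}f\Big\rangle=\frac{N-1}{2}\irn\frac{|f|^2}{|x|}\dx .
\end{equation}

Maz'ya \cite[Section 3.9]{M} asked how much \eqref{HUP} improves on divergence-free vector fields. In the plane such fields are rotated gradients, and this led Cazacu, Flynn and Lam \cite{CFL1} to study \eqref{HUP} and \eqref{HyUP} with $\nabla u$ in place of $f$. They showed that both sharp constants are then obtained by changing $N$ into $N+2$: in every dimension for the HUP, and for $N\geq5$ for the HyUP. This settled Maz'ya's problem for $N=2$. The case $N\geq3$ is due to Hamamoto \cite{H}. The proofs in \cite{CFL1} expand $u$ in spherical harmonics, estimate each mode with a weighted Hardy inequality, and minimize the resulting constants over the modes.

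\medskip
\paragraph{\textbf{The second order HUP}}
Shorter proofs have since been found. Duong and Nguyen \cite{DN} factor a Gaussian out of $u$. Cazacu, Flynn and Lam \cite{CFL2} and Hu, Liu and Zou \cite{HLZ} expand a square. In the form given in \cite{HLZ}, one computes $\|\Delta u+b\,x\cdot\nabla u+bc\,u\|^2$ with the help of the Rellich--Pohozaev identity and then chooses $b$ and $c$. These arguments even allow $|x\cdot\nabla u|$ in place of $|x||\nabla u|$. Do, Lam, Lu and Nguyen \cite{DLLN} use the Fourier transform to reduce the statement to a first order Caffarelli--Kohn--Nirenberg inequality.

\medskip
\paragraph{\textbf{The second order HyUP}}
A second proof for $N\geq5$ is given in \cite{CFL2}. It rests on a representation of curl-free fields by a radial function and a function with zero spherical means. The inequality is false for $N=2,3$, as Chen and Tang \cite{CT} showed; see \cite{HY2,JS} for the best constants in those dimensions. Huang and Ye \cite{HY1} proved it for all $N\geq4$, by treating the spherical modes $k=0$, $k=1$ and $k\geq2$ separately, with Hardy inequalities for power and exponential weights.

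\medskip
The purpose of this paper is to prove the four main theorems of \cite{CFL1} in the same way as \eqref{HUP} and \eqref{HyUP}, by integrating by parts and applying the Cauchy--Schwarz inequality. Using \eqref{classical} on the components of $\nabla u$ amounts to pairing the Hessian $D^2u$ with $x\otimes\nabla u$ or with $\frac{x}{|x|}\otimes\nabla u$. We correct this pairing by a multiple of the identity matrix $I$.
\begin{itemize}
\item For the HUP we add $uI$ to $x\otimes\nabla u$. The $L^2$ norm does not change, while the constant in the pairing goes from $\frac N2$ to $\frac N2+1$.
\item For the HyUP we subtract $\frac{\Delta u}{N}I$ from $D^2u$. The radial column of the resulting trace-free matrix satisfies an elementary pointwise bound, which replaces the whole analysis of the modes.
\end{itemize}

For the HUP, where short proofs were already available, the saving is necessarily modest. We need no Rellich--Pohozaev identity, auxiliary parameter, substitution or Fourier transform, and the extremals can be read off at once. The closest earlier formula is a remainder identity of Duong and Nguyen \cite{DN}, which involves the matrix $D^2v-x\otimes\nabla v$ with $v=e^{|x|^2/2}u$. Up to a Gaussian factor, this is the sum of the two matrices that we pair. Moreover, the equality of norms mentioned above is equivalent, by Plancherel's theorem, to the main identity of \cite{DLLN}.

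For the HyUP the saving is substantial. To our knowledge, this is the first proof that does not split $u$ into radial and nonradial parts. The pointwise bound is the classical one behind the refined Kato inequality for harmonic functions \cite{SW,Y}.

\section{Main results}

We write $r=|x|$ and $\sigma=x/|x|$. Away from the origin, let $\partial_r=\sigma\cdot\nabla$ and
\[
\Ra u:=u_r,\qquad \Rb u:=u_{rr}+\frac{N-1}{r}u_r,\qquad T:=\nabla u-u_r\sigma .
\]
Thus $T$ is the tangential part of $\nabla u$. The Schwartz space is denoted by $\mathcal S(\rr^N)$. The four theorems below are Theorems 2.1--2.4 of \cite{CFL1}, with the case $N=4$ of the third one added from \cite{HY1}. No result of those papers is used in the proofs.

\begin{theorem}\label{th1}
For every $N\geq1$ and $u\in\mathcal S(\rr^N)$,
\begin{equation}\label{main1}
\irn|\Delta u|^2\dx\irn|x|^2|\nabla u|^2\dx\geq\frac{(N+2)^2}{4}\left(\irn|\nabla u|^2\dx\right)^2 .
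\end{equation}
Equality holds exactly for $u=\alpha e^{-\beta|x|^2}$ with $\alpha\in\mathbb C$ and $\beta>0$, so the constant is sharp.
\end{theorem}

\begin{remark}
The proof shows that the improved constant is valid for each component of the gradient:
\begin{equation}\label{component}
\|\nabla\partial_ju\|\,\|x\,\partial_ju\|\geq\frac{N+2}{2}\|\partial_ju\|^2,\qquad j=1,\dots,N.
\end{equation}
This agrees with the half-space HUP of \cite{LLLS}, because the Fourier transform of $\partial_ju$ vanishes on a hyperplane.
\end{remark}

\begin{theorem}\label{th2}
For every $N\geq1$ and $u\in\mathcal S(\rr^N)$,
\begin{equation}\label{main2}
\irn|\Rb u|^2\dx\irn|x|^2|\Ra u|^2\dx\geq\frac{(N+2)^2}{4}\left(\irn|\Ra u|^2\dx\right)^2 .
\end{equation}
The Gaussians of Theorem \ref{th1} give equality.
\end{theorem}

We turn to the hydrogen inequalities.

\begin{theorem}\label{th3}
For every $N\geq4$ and $u\in W^{2,2}(\rr^N)$,
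\begin{equation}\label{main3}
\irn|\Delta u|^2\dx\irn|\nabla u|^2\dx\geq\frac{(N+1)^2}{4}\left(\irn\frac{|\nabla u|^2}{|x|}\dx\right)^2 .
\end{equation}
Equality holds for $u=\alpha(1+\beta|x|)e^{-\beta|x|}$ with $\alpha\in\mathbb C$ and $\beta>0$, so the constant is sharp.
\end{theorem}

\begin{remark}
What we prove is that, for every $N\geq2$ and $u\in W^{2,2}(\rr^N)$,
\begin{equation}\label{refined}
2\|\Delta u\|\,\|\nabla u\|\geq(N+1)\irn\frac{|u_r|^2}{r}\dx+c_N\irn\frac{|T|^2}{r}\dx,
\end{equation}
where $c_N:=\frac{N-3}{N-1}+\sqrt{2N(N-1)}$. The restriction $N\geq4$ enters only through the inequality $c_N\geq N+1$.
\end{remark}

\begin{theorem}\label{th4}
For every $N\geq2$ and $u\in W^{2,2}(\rr^N)$,
\begin{equation}\label{main4}
\irn|\Rb u|^2\dx\irn|\Ra u|^2\dx\geq\frac{(N+1)^2}{4}\left(\irn\frac{|\Ra u|^2}{|x|}\dx\right)^2 .
\end{equation}
The functions $\alpha(1+\beta|x|)e^{-\beta|x|}$ with $\alpha\in\mathbb C$ and $\beta>0$ give equality.
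\end{theorem}

\medskip
\paragraph{\textbf{Consequences for vector fields}}
Let $N\geq2$ and let $\vec U$ be a smooth, compactly supported, curl-free field, that is, a closed $1$-form. Then $\vec U=\nabla u$, where $u$ is constant outside a ball and may therefore be taken in $C_c^\infty(\rr^N)$. Since $\|\nabla\vec U\|=\|\Delta u\|$ by \eqref{hess} below, we recover the following statement of \cite{CFL1}.

\begin{corollary}
Such a field satisfies $\|\nabla\vec U\|\,\|r\vec U\|\geq\frac{N+2}{2}\|\vec U\|^2$. If $N\geq4$, it also satisfies $\|\nabla\vec U\|\,\|\vec U\|\geq\frac{N+1}{2}\|r^{-1/2}\vec U\|^2$.
\end{corollary}

In the plane, $(U_1,U_2)\mapsto(-U_2,U_1)$ exchanges divergence-free and curl-free fields and preserves all these norms. Cutting off a Gaussian potential then shows that the best constant in Maz'ya's problem for $N=2$ is $4$.

\section{Some preliminary computations}

Two integrations by parts give, for $u\in\mathcal S(\rr^N)$, the familiar identity
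\begin{equation}\label{hess}
\|D^2u\|^2=\sum_{i,j}\langle\partial_i\partial_ju,\partial_i\partial_ju\rangle=\sum_{i,j}\langle\partial_i^2u,\partial_j^2u\rangle=\|\Delta u\|^2 .
\end{equation}
This is all that the proof of Theorem \ref{th1} needs. The three lemmas below serve the other theorems, and in them $N\geq2$. The first is integration by parts along rays.

\begin{lemma}\label{l1}
Let $s\in\rr$, and let $F$ be a scalar or vector field that is locally absolutely continuous on almost every open ray from the origin. If $r^{s-1}|F|^2$ and $r^s|F||\partial_rF|$ are integrable on $\rr^N$, then
\begin{equation}\label{ray}
-2\langle\partial_rF,r^sF\rangle=(N-1+s)\irn r^{s-1}|F|^2\dx .
\end{equation}
\end{lemma}

\begin{proof}
For almost every $\sigma$, the function $g(r)=r^{N-1+s}|F(r\sigma)|^2$ has both $g'$ and $g/r$ integrable on $(0,\infty)$. The first fact gives limits of $g$ at $0$ and at $\infty$, and the second forces them to vanish. Hence $\int_0^\infty g'\,dr=0$, and integration in $\sigma$ gives \eqref{ray}.
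\end{proof}

The next lemma concerns the radial operators. For radial functions, the same computation appears in \cite{DN}.

\begin{lemma}\label{l2}
Let either $s=1$ and $u\in\mathcal S(\rr^N)$, or $s=0$ and $u\in W^{2,2}(\rr^N)$. Assume that $\Rb u\in L^2(\rr^N)$, and put $Lu:=u_{rr}-u_r/r$. Then
\begin{equation}\label{radial}
\|Lu\|=\|\Rb u\|,\qquad -2\langle Lu,r^su_r\rangle=(N+1+s)\irn r^{s-1}|u_r|^2\dx .
\end{equation}
\end{lemma}

\begin{proof}
Since $|u_{rr}|\leq|D^2u|$, both $u_{rr}$ and $u_r/r=(\Rb u-u_{rr})/(N-1)$ belong to $L^2$. Also $u_r\in W^{1,2}_{\rm loc}(\rr^N\setminus\{0\})$, so it has a representative that is locally absolutely continuous on almost every ray. Thus Lemma \ref{l1} applies to $F=u_r$ with the exponents $-1$ and $s$. The exponent $-1$ gives
\[
\|\Rb u\|^2-\|Lu\|^2=2N\langle u_{rr},u_r/r\rangle+N(N-2)\|u_r/r\|^2=0,
\]
and the exponent $s$ gives the second identity.
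\end{proof}

The last lemma provides a substitute for $Lu$ that is controlled by the full Laplacian. Set
\begin{equation}\label{Z}
a:=\frac{Nu_{rr}-\Delta u}{N-1},\qquad \kappa:=\sqrt{\frac{2N}{N-1}},\qquad Z:=a\,\sigma+\kappa\,\partial_rT .
\end{equation}
For radial $u$ this is just $Z=(Lu)\sigma$. In general, $\partial_r\sigma=0$ and $\sigma\cdot T=0$, so
\begin{equation}\label{column}
(D^2u)\sigma=\partial_r\nabla u=u_{rr}\sigma+\partial_rT,\qquad \sigma\cdot\partial_rT=0 .
\end{equation}

\begin{lemma}\label{l3}
If $u\in C_c^\infty(\rr^N)$, then $\|Z\|\leq\|\Delta u\|$.
\end{lemma}

\begin{proof}
At a point $x\neq0$, write the symmetric matrix $E:=D^2u-\frac{\Delta u}{N}I$ in a real orthonormal basis whose first vector is $\sigma$. By \eqref{column},
\[
E_{11}=\frac{N-1}{N}\,a,\qquad \sum_{i\geq2}|E_{i1}|^2=|\partial_rT|^2 .
\]
The other $N-1$ diagonal entries add up to $-E_{11}$, so $\sum_{i\geq2}|E_{ii}|^2\geq|E_{11}|^2/(N-1)$. Therefore
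\[
|E|^2\geq\frac{N}{N-1}|E_{11}|^2+2\sum_{i\geq2}|E_{i1}|^2=\frac{N-1}{N}|Z|^2 .
\]
On the other hand, $\|E\|^2=\|D^2u\|^2-\frac1N\|\Delta u\|^2=\frac{N-1}{N}\|\Delta u\|^2$ by \eqref{hess}.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{th1}}
Let $f=\partial_ju$. We repeat the proof of \eqref{HUP} with $\partial_j(xu)=xf+ue_j$ in place of $xf$, where $e_j$ is the $j$-th coordinate vector. The norm is the same and the pairing is larger:
\begin{align*}
\|\partial_j(xu)\|^2&=\irn\Big(|x|^2|f|^2+\partial_j\big(x_j|u|^2\big)\Big)\dx=\|xf\|^2,\\
-\langle\nabla f,\partial_j(xu)\rangle&=-\frac12\irn x\cdot\nabla|f|^2\dx-\langle\partial_jf,u\rangle=\frac N2\|f\|^2+\|f\|^2 .
\end{align*}
The Cauchy--Schwarz inequality gives \eqref{component}. If we first sum over $j$, it gives, together with \eqref{hess},
\[
\frac{N+2}{2}\|\nabla u\|^2=-\langle D^2u,D(xu)\rangle\leq\|D^2u\|\,\|D(xu)\|=\|\Delta u\|\,\|r\nabla u\|,
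\]
which is \eqref{main1}.

\medskip
\paragraph{\textbf{Attainability of the constant}}
For $u\neq0$, equality means that $D^2u=-2\beta D(xu)$ for some $\beta>0$. This says that the Schwartz field $\nabla u+2\beta xu$ is constant, hence zero, that is, $u=\alpha e^{-\beta|x|^2}$. \qed

\subsection{Proof of Theorem \ref{th2}}
For $N=1$, inequalities \eqref{main1} and \eqref{main2} coincide, so let $N\geq2$. If $\Rb u\notin L^2$, then $u_r\not\equiv0$ and the left side of \eqref{main2} is infinite. Otherwise, \eqref{main2} follows from \eqref{radial} with $s=1$ and the Cauchy--Schwarz inequality. For $u=\alpha e^{-\beta r^2}$ we have $Lu=-2\beta ru_r$, so equality holds. \qed

\subsection{Proof of Theorem \ref{th3}}
Let $N\geq2$ and $u\in C_c^\infty(\rr^N)$, and put
\[
A:=\irn\frac{|u_r|^2}{r}\dx,\qquad B:=\irn\frac{|T|^2}{r}\dx .
\]
Lemma \ref{l1} with $s=0$ gives
\begin{equation}\label{AB}
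-2\langle u_{rr},u_r\rangle=(N-1)A,\qquad -2\langle\partial_rT,T\rangle=(N-1)B .
\end{equation}
Next we use Green's formula, which produces no term at the origin because $\nabla u$ is bounded and $N\geq2$. Since $\nabla u_r=\partial_r\nabla u+T/r$, it yields, by \eqref{column} and \eqref{AB}, the Morawetz-type identity
\begin{equation}\label{mor}
2\langle\Delta u,u_r\rangle=-2\langle\nabla u,\partial_r\nabla u\rangle-2B=(N-1)A+(N-3)B .
\end{equation}
Inserting \eqref{AB} and \eqref{mor} in the definition \eqref{Z} of $Z$, we find
\begin{align*}
-2\langle Z,\nabla u\rangle&=\frac{-2N\langle u_{rr},u_r\rangle+2\langle\Delta u,u_r\rangle}{N-1}-2\kappa\langle\partial_rT,T\rangle\\
&=(N+1)A+c_NB .
\end{align*}
By Lemma \ref{l3}, the left side is at most $2\|\Delta u\|\,\|\nabla u\|$. This proves \eqref{refined} on $C_c^\infty(\rr^N)$. As $c_N>0$, it extends to $W^{2,2}(\rr^N)$ by density and Fatou's lemma.

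Finally, $c_4=\frac13+\sqrt{24}>5$, and for $N\geq5$ we have $2N(N-1)>(N+1)^2$. So $c_N>N+1$ for all $N\geq4$, and \eqref{main3} follows because $|\nabla u|^2=|u_r|^2+|T|^2$.

\medskip
\paragraph{\textbf{Attainability of the constant}}
The function $u=\alpha(1+\beta r)e^{-\beta r}$ has gradient $-\alpha\beta^2xe^{-\beta r}$. It therefore lies in $W^{2,2}(\rr^N)$ and satisfies $Lu=-\beta u_r$. Since it is radial, $\Delta u=\Rb u$ and $|\nabla u|=|u_r|$. For every $N\geq2$, Lemma \ref{l2} with $s=0$ now gives
\begin{equation}\label{equality}
2\|\Delta u\|\,\|\nabla u\|=2\|Lu\|\,\|u_r\|=-2\langle Lu,u_r\rangle=(N+1)\irn\frac{|\nabla u|^2}{r}\dx .
\end{equation}
This is equality in \eqref{main3}. \qed

\subsection{Proof of Theorem \ref{th4}}
As in the proof of Theorem \ref{th2}, we may assume that $\Rb u\in L^2$. Then \eqref{main4} follows from \eqref{radial} with $s=0$ and the Cauchy--Schwarz inequality. Equality for the stated functions is \eqref{equality}. \qed

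\end{document}
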